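# Lagrangian submanifolds of the 6-sphere foliated by circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay described the Lagrangian submanifolds of the nearly Kähler 6-sphere that are ruled by circles of constant radius. We allow arbitrary, varying radii. We show that such a Lagrangian is locally ruled by great circles, or is a tube of radius 2/3, or is invariant under a certain circle subgroup of $G_2$, unless its foliation is of one exceptional kind. Exceptional foliations admit at most 25 independent infinitesimal deformations. The third family is infinite-dimensional. It contains an embedded Lagrangian 3-torus, no open subset of which belongs to Lotay's families.

## 1. Introduction

Let $\times$ be the cross product on $\mathbb R^7=\operatorname{Im}\mathbb O$ and let $\varphi(X,Y,Z)=\langle X\times Y,Z\rangle$. On $S^6$ put $J_xX=x\times X$ and $\omega=\langle J\cdot,\cdot\rangle$. A 3-fold $L\subset S^6$ is *Lagrangian* if $\omega|_L=0$. Equivalently, $\varphi$ vanishes on the cone over $L$, so that this cone is coassociative.

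We consider three types of Lagrangians, together with their open subsets.

* **Type I.** Lagrangians foliated by great circles.
* **Type II.** The tubes $\{\frac{\sqrt5}{3}u+\frac23\nu\}$, where $u$ is a null-torsion pseudoholomorphic curve and $\nu$ runs over the unit vectors of its second normal bundle. We include the analogous tube about a totally geodesic $S^2$ [L1, Example 6.4].
* **Type III.** Lagrangians tangent to the orbits of a $G_2$-conjugate of $\{\operatorname{diag}(1,e^{-it},e^{it})\}\subset SU(3)$. The nontrivial orbits of this group are round circles, of all radii in $(0,1]$.

### Previous results

Examples of types I and II go back to Ejiri [E] and were studied in [DV] and [DDVV]. Fox [F] and Lotay [L1, Theorem 7.5] described type I by holomorphic data over pseudoholomorphic curves. Lotay's theorem [L1, Theorems 1.2 and 8.1] also asserts that a Lagrangian ruled by small circles of *constant* radius is of type II.

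I know of no classification for varying radius. According to [L3, §4], types I and II contained all links of coassociative cones then known. Local equations for torus-invariant coassociative 4-folds appear in [L2], [R] and [Be].

### New results

Call a circle in $S^6$ *associative* if it lies in an associative 3-plane. Equivalently, its curvature vector is a multiple of $JT$, where $T$ is its unit tangent.

Suppose $L$ is foliated by circles. The point with angle $t$ on a leaf induces a metric on the tangent plane of the leaf space. For a non-associative leaf, we show in §2 that the Beltrami coefficient of this metric is a rational function of $e^{it}$ of degree $d\le2$. Degree $0$ means that the foliation is conformal along the leaf. Call a leaf *exceptional* if it is non-associative and $d=1$.

**Theorem A.** *Let $L\subset S^6$ be a Lagrangian smoothly foliated by arcs of circles, with no assumption on their radii. Then every point of a dense open subset of $L$ has a neighbourhood which is of type I, II or III, or in which all leaves are exceptional. Conversely, Lagrangians of types I–III are foliated by non-exceptional circles (in type III, away from the fixed points).*

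In particular, types I–III account for all conformal foliations by circles and for all foliations by associative circles.

**Theorem B.** *Let $L$ be a connected Lagrangian foliated by exceptional leaves. The infinitesimal Lagrangian deformations of $L$ obtained by moving the circles form a vector space of dimension at most $25$.*

In this sense, types I–III are the only infinite-dimensional families of Lagrangians foliated by circles.

**Theorem C.** *There is an embedded Lagrangian 3-torus in $S^6$ which is of type III and has no open subset of type I or II. Its germs have type III deformations with arbitrarily many independent parameters.*

The cone over this torus is coassociative with an isolated singularity. To my knowledge the torus is the first compact Lagrangian in $S^6$ outside types I and II.

**What is not proved.** I do not know whether an exceptional foliation can occur on a Lagrangian outside types I–III.

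**Relation to Lotay's theorem.** The argument in [L1, Lemma 4.2 and §8] takes the circles to be associative. This does not follow from constancy of the radius, as small circles in a totally geodesic Lagrangian $S^3$ show. Proposition 3 below treats the associative case afresh, without assuming constant radius.

The statement of [L1, Theorem 1.2(b)] also needs an amendment. In the notation of that paper, its Example 6.15 is the $SO(3)$-orbit of
$$\tfrac12x(x^2-3z^2)=\sqrt{5/8}\,\varepsilon_1+\sqrt{3/8}\,\varepsilon_3 .$$
Rotation about the $x$-axis gives a circle of radius $\sqrt{3/8}$, whose translates fibre a finite cover of the orbit. This Lagrangian is linearly full and is of type I, not II.

### Facts used

Let $h$ be the second fundamental form of $L$ and put $C_L(X,Y,Z)=\langle h(X,Y),JZ\rangle$.

* **(F1)** $L$ is minimal and real analytic, and $C_L$ is a symmetric harmonic cubic. A real analytic surface on which $\omega$ vanishes lies locally in a unique Lagrangian [L1, §§2–3].
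* **(F2)** If $C_L$ has nontrivial stabilizer in $SO(3)$ at every point, then $L$ has an open subset of type I or II ([V]; [L1, Theorem 1.1]). In type II the Ricci tensor has a repeated eigenvalue everywhere ([DDVV]; [L1, §6]).
* **(F3)** A Lagrangian orbit of a 3-dimensional subgroup of $G_2$ is of type I or II ([M]; [L1, §6]).

## 2. Moving frames

A $G_2$-frame is an orthonormal basis $u,R_j,I_j$ ($j=1,2,3$) with $u\times R_j=I_j$ and, for $j\neq k$,
$$I_j\times I_k=-R_j\times R_k=\epsilon_{jkl}I_l,\qquad R_j\times I_k=-\epsilon_{jkl}R_l .$$
Put $f_j=\frac12(R_j-iI_j)$ and extend the inner product complex bilinearly. Up to a change of phase, Bryant's structure equations [B] are
$$
\begin{aligned}
du&=2f_j\theta_j+2\bar f_j\bar\theta_j,\\
df_j&=-u\bar\theta_j+f_k\kappa_{kj}+\epsilon_{jkl}\bar f_k\theta_l,\\
d\theta_j&=-\kappa_{jk}\wedge\theta_k-\epsilon_{jkl}\bar\theta_k\wedge\bar\theta_l,\\
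d\kappa_{jk}&=-\kappa_{jl}\wedge\kappa_{lk}+3\theta_j\wedge\bar\theta_k-\delta_{jk}\,\theta_l\wedge\bar\theta_l .
\end{aligned}\tag{1}
$$
Here repeated indices are summed and $(\kappa_{jk})$ is $\mathfrak{su}(3)$-valued.

To prove Theorem A it suffices to find, in any foliated $L$, one nonempty open subset of a listed kind. We therefore shrink $L$ freely. In particular, we may assume that a given tensor vanishes identically or nowhere.

Let $\Sigma$ be a local leaf space. Choose a frame $g:\Sigma\to G_2$ such that each circle is parallel to the plane of $R_3,I_3$ and has centre $c=au+bR_1$. Its radius $r>0$ satisfies $a^2+b^2+r^2=1$. The circle is associative exactly when $b=0$.

Put $z=e^{it}$ and extend the frame to $\Sigma\times S^1$ by $(u,f_1,f_2,f_3)\mapsto(u,f_1,z^{-1}f_2,zf_3)$. In the extended frame, $L$ is parametrized by
$$x=au+bR_1+rR_3 .$$
Thus the leaf over $p\in\Sigma$ is an orbit of a circle subgroup of the kind in type III. Let $K_p\in\mathfrak g_2$ be its generator.

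The forms of the extended frame are those of $g$ multiplied by $z^{\text{weight}}$, except that $i\,dt$ is added to $\kappa_{33}$ and $-\kappa_{22}$. The weights are
$$0:\ \theta_1,\ \kappa_{jj};\qquad 1:\ \kappa_{13},\ \bar\theta_3,\ \theta_2,\ \kappa_{21};\qquad 2:\ \kappa_{23}.$$
If all forms of nonzero weight vanish, then $K_p$ is constant and $L$ is of type III.

From now on $\theta_j,\kappa_{jk}$ denote the forms on $\Sigma$. In the extended frame, (1) gives $dx=F_0u+\sum(\operatorname{Re}F_j\,R_j+\operatorname{Im}F_j\,I_j)$, where
$$
\begin{aligned}
F_0&=da-2b\operatorname{Re}\theta_1-2r\operatorname{Re}(z\bar\theta_3),\\
F_1&=db+2a\theta_1+b\kappa_{11}+r(z\kappa_{13}+z^{-1}\bar\theta_2),\\
F_2&=-r\bar\theta_1+z(2a\theta_2+b\kappa_{21}+b\bar\theta_3)+rz^2\kappa_{23},\\
F_3&=dr+r(\kappa_{33}+i\,dt)+z^{-1}(2a\theta_3-b\bar\kappa_{13}-b\bar\theta_2).
\end{aligned}\tag{2}
$$
The unit tangent of the leaves is $I_3$. The vectors
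$$w=x\times I_3=ru+bR_2-aR_3,\quad N_1=rR_1-aR_2-bR_3,\quad N_2=-bu+aR_1+rR_2$$
complete $x,I_1,I_2,I_3$ to an orthonormal basis. Put $\alpha_j=\langle dx,N_j+iI_j\rangle$.

We have $I_3\times N_1=-N_2$, $I_3\times I_1=I_2$, $x\times I_1=-N_2$ and $x\times I_2=N_1$. Since $\iota_x\varphi$ and $\iota_{I_3}\varphi$ vanish on $L$, it follows that
$$\langle dx,w\rangle=rF_0+b\operatorname{Re}F_2-a\operatorname{Re}F_3=0,\qquad \alpha_1\wedge\alpha_2=0.\tag{3}$$
These are identities of Laurent polynomials in $z$. The $z^2$-coefficient of $\langle dx,w\rangle$ is $\frac12br\kappa_{23}$, so $\kappa_{23}=0$ when $b\ne0$.

Whenever $\kappa_{23}=0$, the $z\alpha_j$ are polynomials in $z$ of degree at most 2. By (3), at each $p\in\Sigma$,
$$z\alpha_j=p_j(z)\,\alpha(z),\qquad \deg\alpha=d,\quad\deg p_j\le2-d,\tag{4}$$
where the $p_j$ are scalar polynomials and $\alpha$ is a $T_p^*\Sigma\otimes\mathbb C$-valued polynomial without zeros. The transverse metric $|\alpha_1|^2+|\alpha_2|^2$ is conformal to $|\alpha(z)|^2$, so $d$ is the degree of §1. After shrinking, $d$ is constant and $\alpha,p_j$ are smooth on $\Sigma$.

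## 3. Deformations along a leaf

Let $Y$ be the variation of $x$ produced by varying $a,b,r$ and $g$. It is given by (2), with each form evaluated on the variation. We write $\kappa_{23}(Y)$ and $\alpha_j(Y)$ accordingly. Suppose that the normal part $Y^\perp$ is an infinitesimal Lagrangian deformation.

Put $\gamma=\omega(Y,\cdot)|_L$. Since $d\omega=3\varphi$ on $S^6$, the linearized equation is $d\gamma+3\iota_Y\varphi|_L=0$, that is, $d\gamma=\pm3*\gamma$. So $\gamma$ is a coclosed eigenform of the Laplacian and is real analytic. If it vanishes to infinite order along a leaf, it is zero.

**Lemma 1.** *Assume that $\kappa_{23}=0$ on $\Sigma$ and that $d$ is constant. Suppose $Y^\perp$ vanishes to order exactly $n\ge1$ along the leaf over $p$. Set $k=1$ if $\kappa_{23}(Y)$ vanishes to order greater than $n$ at $p$, and $k=2$ otherwise.*

*Then $\langle Y,w\rangle$ vanishes to order greater than $n$. The order-$n$ part of $Y^\perp$ corresponds, linearly and injectively, to a nonzero complex polynomial $\phi(z)$ with*
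$$\deg\phi\le 2k+2-(n+1)d .$$

*Proof.* Take coordinates $s$ on $\Sigma$ centred at $p$, and an orthonormal frame $e_1=I_3,e_2,e_3$ of $L$. Let $\gamma_i(s,t)$ be the part of $\gamma(e_i)$ homogeneous of degree $n$ in $s$. Differentiation in $t$ does not lower the order in $s$. So the terms of order $n-1$ in $d\gamma=\pm3*\gamma$ and $d^*\gamma=0$ give
$$e_2\gamma_1=e_3\gamma_1=0,\qquad e_2\gamma_3-e_3\gamma_2=0,\qquad e_2\gamma_2+e_3\gamma_3=0,$$
where $e_2,e_3$ act through their projections to $T_p\Sigma$.

Hence $\gamma_1=0$, which is the first claim. The other two equations are the Cauchy–Riemann equations. So for each $t$, one of $\gamma_2\pm i\gamma_3$ is a multiple of $\alpha(z)^n$, with $\alpha(z)$ regarded as a linear function of $s$.

The functional $p_2\alpha_1-p_1\alpha_2$ kills $x$, $w$ and $TL$, and maps the plane of $Je_2,Je_3$ conformally onto $\mathbb C$. Therefore the order-$n$ part of
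$$z^k\bigl(p_2\alpha_1(Y)-p_1\alpha_2(Y)\bigr)$$
determines $\gamma_2,\gamma_3$. It has the form $\phi\,\alpha^n$ or $\phi\,(\alpha^*)^n$, where $\alpha^*(z)=z^d\overline{\alpha(1/\bar z)}$, and the alternative does not depend on $Y$.

By (2) and (4), this order-$n$ part is a polynomial in $z$ of degree at most $2k+2-d$. Both $\alpha$ and $\alpha^*$ have degree $d$ and no zeros. So $\phi$ is a polynomial of the stated degree. ∎

**Proof of Theorem B.** Here $b\neq0$ and $d=1$, and every variation of the circles is locally of the above form. Filter the deformations by their order of vanishing $n$ along one leaf.

The circles in $S^6$ form a 15-manifold, and two directions in it give fields tangent to $L$. So $n=0$ contributes at most 13 dimensions.

For $n\geq1$, the $z^2$-coefficient of $\langle Y,w\rangle$ is $\frac12br\kappa_{23}(Y)$. Lemma 1 therefore gives $k=1$ and $\deg\phi\le3-n$. The total real dimension is at most $13+6+4+2=25$. ∎

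**Proposition 2.** *If $\kappa_{23}=0$ and $d=2$, then $L$ is of type III.*

*Proof.* Fix $p$ and take $Y=K_px$. The $p_j$ are independent of $z$. So the flow of $K_p$ preserves both the leaf over $p$ and the tangent spaces of $L$ along it. Hence $Y^\perp$ vanishes to order $n\geq2$ along that leaf.

The function $\kappa_{23}(Y)$ is the weight 2 component of $M=\operatorname{Ad}(g^{-1})K_p$. Along a curve through $p$, put $\Omega=g^{-1}g'$. Then
$$M'=-[\Omega,M],\qquad M''=-[\Omega',M]+[\Omega,[\Omega,M]].$$
Now $M(p)$ has weight 0, and $\Omega$ has only components $\Omega_{-1},\Omega_0,\Omega_1$. So at $p$ the only possible weight 2 term in $M,M',M''$ is $[\Omega_1,[\Omega_1,M]]$. It vanishes because $[\Omega_1,M(p)]$ is a multiple of $\Omega_1$. Thus $\kappa_{23}(Y)$ vanishes to order at least 3.

If $n=2$, Lemma 1 with $k=1$ gives $\deg\phi\le-2$. If $3\le n<\infty$, it gives $\deg\phi\le4-2n<0$. Both are impossible, so $Y^\perp=0$. ∎

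## 4. Associative circles

**Proposition 3.** *If $b\equiv0$, then $r$ is locally constant and $L$ has an open subset of type I, II or III.*

*Proof.* The first equation in (3) gives $\theta_3=0$ and $r\,da=a\,dr$. So $a$ and $r$ are constant. If $a=0$, we have type I. Otherwise orient the circles so that $a>0$.

The second equation in (3) is equivalent to
$$\operatorname{Re}(F_1\wedge F_2)=0,\qquad 2ir\operatorname{Im}(F_1\wedge F_2)+a(F_1\wedge\bar F_1+F_2\wedge\bar F_2)=0 .$$
With sums over $j=1,2$, the equation $d\theta_3=0$ gives
$$\textstyle\sum\bar\theta_j\wedge\kappa_{j3}=-2\theta_1\wedge\theta_2 .\tag{5}$$
Using (5), the coefficients of $z^3,z^2,z$ in the first of the two equations give
$$\kappa_{13}\wedge\kappa_{23}=0,\quad\theta_1\wedge\kappa_{23}+\kappa_{13}\wedge\theta_2=0,\quad(4a^2-r^2)\,\theta_1\wedge\theta_2=0.\tag{6}$$
The constant term of the second gives
$$\textstyle(4a^2-5r^2)\sum\theta_j\wedge\bar\theta_j+r^2\sum\kappa_{j3}\wedge\bar\kappa_{j3}=0.\tag{7}$$
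We may still rotate $(f_1,f_2)$ by $SU(2)$.

*Case $\theta_1\wedge\theta_2\neq0$.* Then $r=2a$. By (5) and (6), the matrix expressing $(\kappa_{j3})$ in terms of $(\theta_j)$ is nonzero and nilpotent. So we can arrange $\kappa_{23}=0$ and $\kappa_{13}=-k\theta_2$ with $k>0$. Now (5) and (7) read
$$2\theta_1-k\bar\theta_1=m\theta_2,\qquad 4\theta_1\wedge\bar\theta_1=(k^2-4)\,\theta_2\wedge\bar\theta_2$$
for some function $m$. Wedging the first equation with its conjugate gives
$$\bigl(4|m|^2+(k^2-4)^2\bigr)\theta_2\wedge\bar\theta_2=0.$$
If $\theta_2\wedge\bar\theta_2=0$, then $\theta_1\wedge\bar\theta_1=0$, and so $m\,\theta_1\wedge\theta_2=0$. In either case $m=0$. Hence $k=2$ and $\theta_1$ is real.

Now (2) gives
$$\alpha_1=-3\alpha_2,\qquad \tfrac2r\alpha_2=(1+a)z\theta_2-2a\theta_1-(1-a)z^{-1}\bar\theta_2 .$$
This has no zero in $\mathbb C^*$. That is clear if $\theta_2\wedge\bar\theta_2=0$. Otherwise write $\theta_1=\lambda\theta_2+\bar\lambda\bar\theta_2$; a zero would force $1-a^2=-4a^2|\lambda|^2$. So $d=2$ and Proposition 2 applies.

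*Case $\theta_1\wedge\theta_2=0$.* If $\theta_1=\theta_2=0$, then by (6) and (7) the $\kappa_{j3}$ are multiples of one real form, and $x$ is not an immersion. So we can arrange $\theta_2=0$ and $\theta_1\ne0$. Then (5), (6) and $d\theta_2=0$ give
$$\kappa_{23}=k\theta_1,\qquad\kappa_{13}=l\bar\theta_1,\qquad\kappa_{21}=m\theta_1 .$$
Since $x$ is an immersion, $\theta_1\wedge\bar\theta_1\neq0$. Hence $kl=0$ and $4a^2-5r^2=r^2(|l|^2-|k|^2)$.

Suppose $k=l=0$, so that $r=2/3$. If $m\equiv0$, we have type III. If $m\ne0$, then $u$ is a pseudoholomorphic curve with second normal bundle spanned by $f_3$ and torsion $\kappa_{32}=0$. This is type II.

Otherwise one of $k,l$ has constant nonzero modulus. Work with the extended frame over $L$, and make that function constant by a change $(f_1,f_2)\mapsto(e^{i\chi}f_1,e^{-i\chi}f_2)$. Differentiating the equations for $\kappa_{23}$ and $\kappa_{13}$ gives $m=0$. It also gives $\kappa_{22}=0$ if $k\ne0$, and $\kappa_{33}=2\kappa_{11}$ if $l\neq0$.

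The Maurer–Cartan form on $L$ thus takes values in a fixed 3-dimensional subspace of $\mathfrak g_2$, necessarily a subalgebra. So $L$ is open in an orbit, and (F3) applies. ∎

## 5. Lagrangians containing many conics

Call $x\in L$ *special* if $h(X,X)=0$ for some nonzero $X\in T_xL\otimes\mathbb C$. This says that the plane cubic curve $C_L=0$ is singular at $[X]$.

**Lemma 4.** *If every point of $L$ is special, then $L$ has an open subset of type I or II.*

*Proof.* By (F2) we may assume that $C_L$ has trivial stabilizer everywhere, this being an open condition.

A harmonic cubic divisible by a real coordinate $\xi_1$ is odd in $\xi_1$, so it is invariant under a half-turn. Hence $C_L$ has no real linear factor. A cubic curve contains the line joining any two of its singular points. Applying this to conjugate pairs and to pairs of real points shows that the singular point is real and unique. Let $e$ be a unit vector representing it.

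In adapted coordinates, $C_L=s\,\xi_1(\xi_2^2-\xi_3^2)+C'(\xi_2,\xi_3)$ with $C'$ harmonic. Here $s\ne0$, since otherwise there is a symmetry of order 3. So the singular point is a node, and $e$ can be chosen smooth.

Pair the Codazzi equation $(\nabla_Xh)(e,e)=(\nabla_eh)(X,e)$ with $Je$. Using $h(e,e)=0$ and $\nabla^\perp_eJe=J\nabla_ee$, we get $C_L(X,e,\nabla_ee)=0$ for all $X$. As $s\neq0$, this gives $\nabla_ee=0$. The integral curves of $e$ are therefore great circles. ∎

Map $L$ to $\mathbb{RP}^6$ and let $L_{\mathbb C}\subset\mathbb{CP}^6$ be its local complexification. Step 1 of the next proof is an elementary local version of the characterization of Veronese varieties by their conics (compare [IR]).

**Lemma 5.** *If the germ of $L_{\mathbb C}$ at $[x]$ contains the germs of a two-parameter holomorphic family of smooth conics through $[x]$, then $x$ is special.*

*Proof.* Suppose $x$ is not special.

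*Step 1: a quadratic parametrization.* In the affine chart $x+(T_xL\oplus N_xL)\otimes\mathbb C$, the germ is the graph of a series $q_2+q_3+\cdots$ with $q_2=h/2$. A smooth conic through the origin has a parametrization
$$t\mapsto\frac{(tv+t^2v',\ t^2v'')}{1+\lambda t^2},\qquad v\neq0,$$
unique up to scaling $t$. The data $(v,v',v'',\lambda)$ with $v\ne0$ whose curves lie in the graph form an algebraic set $\mathcal K$ of dimension at least 3. The coefficients of $t^2,t^3,t^4$ give
$$v''=q_2(v),\quad 2q_2(v,v')=-q_3(v),\quad\lambda q_2(v)=q_2(v')+3q_3(v,v,v')+q_4(v).\tag{8}$$

We claim that $v'$ is bounded when $v$ stays in a compact subset of $\mathbb C^3\setminus0$. If not, take a sequence with $v\to v_0$, $|v'|\to\infty$ and $v'/|v'|\to e$. As $q_2(v_0)\ne0$, (8) gives $q_2(v_0,e)=0$ and $q_2(e)=-\mu^2q_2(v_0)$ for some $\mu$. Then $q_2(e+\mu v_0)=0$, so $e=-\mu v_0$. This contradicts $q_2(v_0,e)=0$. By (8), $\lambda$ and $v''$ are bounded too.

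So $\mathcal K\to\mathbb C^3\setminus0$ is proper with finite fibres, and hence onto. The map $q_2$ is finite, so $q_2(v,\cdot)$ is invertible for generic $v$. Thus (8) defines $v'$ and $\lambda$ as real rational functions of $v$, homogeneous of degree 2. Being locally bounded, they are quadratic polynomials.

Let $V=\mathbb Re_0\oplus T_xL$ and define a linear map $\Phi:S^2V\to\mathbb R^7$ by
$$\Phi\bigl((se_0+v)^2\bigr)=(s^2+\lambda(v))\,x+sv+v'(v)+q_2(v).$$
It is onto, so its kernel $\mathcal N$ has dimension 3. Near $e_0$, the map $y\mapsto\Phi(y^2)$ parametrizes the cone over $L$. So the 3-form $\Psi=\Phi^*\varphi$, whose kernel is $\mathcal N$, satisfies
$$\Psi(yy_1,yy_2,yy_3)=0\qquad(y,y_i\in V).\tag{9}$$

*Step 2: $\mathcal N$ contains a nondegenerate tensor.* Suppose not. By minimality, $\mathcal N$ contains some $S_0\equiv e_1^2+e_2^2+e_3^2\pmod{e_0V}$, with $e_i$ an orthonormal basis of $T_xL$. Completing squares shows that $S_0$ is a positive definite element of $S^2V'$ for a complement $V'$ of $e_0$. For $S\in\mathcal N$, the coefficients of $t$ and $t^2$ in $\det(S_0+tS)=0$ then show that $S\in S^2V'$.

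So $W=\Phi(S^2V')$ is 3-dimensional and complementary to $\Phi(e_0V)$. For generic $y\in V'$ we have $\Phi(yV')=W$. By (9), $W\times W$ is orthogonal to the 6-dimensional space $W+\Phi(e_0V')$. This is impossible, since $w_1\times w_2$ and $w_1\times w_3$ are independent for any basis $w_i$ of $W$.

*Step 3: contradiction.* Complexify, and write $\mathbb S_\pi$ for the Schur functors of $V^*$. We have
$$\Lambda^3S^2V^*=\mathbb S_{(4,1,1)}\oplus\mathbb S_{(3,3)},\qquad S^3V^*\otimes\Lambda^3V^*=\mathbb S_{(4,1,1)}\oplus\mathbb S_{(3,1,1,1)}$$
[Mac, §I.5]. The left side of (9) defines a nonzero equivariant map from the first space to the second. So $\Psi\in\mathbb S_{(3,3)}$.

Fix a nondegenerate $S\in\mathcal N$. By Pieri's rule, every contraction $\mathbb S_{(3,3)}\otimes S^2V\to (V^*)^{\otimes4}$ factors through the unique copy of $\mathbb S_{(3,1)}$. Interior product is a nonzero such contraction, and $\iota_S\Psi=0$. So all $S$-traces of $\Psi$ vanish.

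By Weyl's construction [FH, §19.5], $\Psi$ lies in the sum of the $\mathfrak{so}(4)$-modules of highest weights $(3,\pm3)$. On each of these, one simple factor of $\mathfrak{so}(4)$ acts trivially.

Write $S^2V/\mathbb CS=V_+\otimes V_-$, where $V_\pm$ are the 3-dimensional modules of the two factors. The only invariant trilinear form on $V_\pm$, up to scale, is the determinant. So
$$\Psi=c_+\otimes{\det}_-+{\det}_+\otimes c_-,\qquad c_\pm\in S^3V_\pm^* .$$
Contractions of the two summands lie in $S^2V_+^*\otimes\Lambda^2V_-^*$ and $\Lambda^2V_+^*\otimes S^2V_-^*$ respectively. Hence $\mathcal N/\mathbb CS=\ker c_+\otimes\ker c_-$. We may therefore assume $\dim\ker c_+=2$ and $\dim\ker c_-=1$.

Then $c_-$ is a binary cubic, and a zero of its Hessian gives $v_-$ with $\iota_{v_-}c_-$ of rank one. For $0\neq v_+\in\ker c_+$, the 2-form $\iota_{v_+\otimes v_-}\Psi$ has rank 2. But for nonzero $X\in\mathbb C^7$, the form $\iota_X\varphi$ has rank 4 if $X$ is null and rank 6 otherwise. This is a contradiction. ∎

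## 6. Conformal foliations

**Proposition 6.** *If $b\ne0$ and $d=0$, then $L$ has an open subset of type I, II or III.*

*Proof.* Write $\theta_1=\theta=\theta'+i\theta''$ and $\kappa_{11}=i\kappa$. Put
$$\pi=2\bar\theta_3/b,\qquad\sigma=\kappa_{13}+\theta_2-a\pi,\qquad D=\kappa_{13}-\theta_2 .$$
The first equation in (3) says
$$\kappa_{23}=0,\quad 2a\theta_2+b\kappa_{21}+b\bar\theta_3=r^2\pi-a\sigma,\quad r\,da-a\,dr=3br\theta'.\tag{10}$$
Substituting in (2) gives
$$\alpha_1=A+zP+z^{-1}Q,\qquad\alpha_2=B+r\operatorname{Re}(z\pi)+i\operatorname{Im}\bigl(z(r^2\pi-a\sigma)\bigr),$$
where
$$2P=\sigma+rD,\quad2\bar Q=\sigma-rD,\quad A=-\frac{dr}b+i(2a\theta''+b\kappa),\quad\operatorname{Im}B=r\theta''.$$

Let $\mathcal G=a\alpha_1+(1-r)\alpha_2$ and $\mathcal H=a\alpha_1-(1+r)\alpha_2$, with constant terms $G$ and $H$. Since $R_2=bw-aN_1+rN_2$, we have $-2F_2=\bar{\mathcal G}+\mathcal H$. In particular
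$$2r\theta=G+\bar H .$$
The $z$-coefficient of $\mathcal G$ is $\Lambda=r(a\kappa_{13}+b\bar\theta_3)$, and the $z^{-1}$-coefficient of $\mathcal H$ is $-\bar\Lambda$.

Since $d=0$, all coefficients of $\alpha_1,\alpha_2$ are $(1,0)$-forms for one complex structure on $\Sigma$. Thus $\Lambda$ and $\bar\Lambda$ both have type $(1,0)$, and $\Lambda=0$.

Suppose $a\equiv0$. Then $\theta_3=0$, and (10) gives $\kappa_{21}=\theta'=0$. The $(1,0)$-form $B=ir\theta''$ is imaginary, so $\theta=0$. By (1), the span of $R_1,I_1,R_3,I_3$ is constant. So $L$ is totally geodesic, hence of type I.

From now on $a\neq0$. As $\Lambda=0$, we can write
$$\kappa_{13}=b^2\beta,\qquad\bar\theta_3=-ab\beta,\qquad\theta_2=b^2\beta-D,$$
and then
$$D=\frac{P-\bar Q}r,\qquad\beta=\frac1{2r}\Bigl(\frac P{1-r}-\frac{\bar Q}{1+r}\Bigr).$$
Differentiating $a\kappa_{13}+b\bar\theta_3=0$ with (1) gives $\Xi\wedge\beta+2\theta\wedge D=0$, where
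$$\Xi=b\,da-a\,db-iab\kappa-(3a^2+2b^2)\theta-b^2\bar\theta=-\frac{(1+r)G+(1-r)\bar H}{2r}.$$
By type, $\Xi\wedge\beta=-\frac12\theta\wedge D$. Hence
$$2r^2\,\theta\wedge D=\bar H\wedge P-G\wedge\bar Q=0.\tag{11}$$

*Case 1: $P=Q=0$.* All forms of nonzero weight vanish, so $L$ is of type III.

*Case 2: exactly one of $P,Q$ vanishes.* We show that this cannot happen. Suppose $Q=0$ and $P\ne0$. By (11), $H=0$, so $aA=r(1+r)\theta$. With $j=r+r^2-2a^2$, this and (10) give
$$a\,dr=-br(1+r)\theta',\qquad da=(2-r)b\theta',$$
$$d(ab)=\bigl(j+2(1-r)b^2\bigr)\theta',\qquad ab\kappa=j\theta''.$$
Also $D=2(1-r)\beta$, and $(\kappa_{13},\bar\theta_3,\theta_2,\kappa_{21})=(m_0,m_1,m_2,m_3)\beta$ with
$$m_0=b^2,\quad m_1=-ab,\quad m_2=b^2-2+2r,\quad m_3=\tfrac ab(4-6r-b^2).$$
Write $\beta=\beta'+i\beta''$. From (1),
$$
\begin{aligned}
d\kappa&=-4\theta'\wedge\theta''+2(m_3^2+m_2^2-m_1^2-m_0^2)\,\beta'\wedge\beta'',\\
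d\theta''&=\theta'\wedge\kappa+2(m_2m_3+m_0m_1-2m_1m_2)\,\beta'\wedge\beta''.
\end{aligned}
$$
Substituting and using $a^2+b^2+r^2=1$, we find
$$0=d(ab\kappa-j\theta'')=\frac{br}a\Bigl(3(1+r)\,\theta'\wedge\theta''+4a^2(1-r)\,\beta'\wedge\beta''\Bigr).$$
This is impossible, because $\theta$ and $\beta\neq0$ both have type $(1,0)$.

If $P=0$ and $Q\neq0$, then $G=0$ and $aA=r(1-r)\bar\theta$. The displayed formulas hold with $r$ replaced by $-r$, and $\theta,\beta$ both have type $(0,1)$. We get the same contradiction.

*Case 3: $P,Q\ne0$.* We verify the hypothesis of Lemma 5 at every point. Lemma 4 then finishes the proof.

**Complexification.** Equations (10) and $\Lambda=0$ define a real analytic distribution of rank 8 on the manifold of circles with $ab\neq0$. The forms $A,B,P,Q$ give it a complex structure, and the tangent planes of $\Sigma$ are complex lines. Extend this structure locally to an analytic almost complex structure on the product with $\mathbb R$. Then $\Sigma$ is pseudoholomorphic, so it is real analytic by elliptic regularity.

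Fix $p\in\Sigma$, and put $v=rf_3$ on $\Sigma$. We obtain a holomorphic map
$$[x]=[zv+c+z^{-1}\bar v]:\ \Sigma_{\mathbb C}\times\mathbb{CP}^1\to\mathbb{CP}^6 .$$
It embeds $\{p\}\times\mathbb{CP}^1$ as a conic $\Gamma$.

**Points with $z\in\mathbb C^*$.** By (11), $\theta=\mu D$ for some function $\mu$. So $G=2\mu P$ and $H=-2\bar\mu Q$, and
$$\tfrac12\mathcal G=\mu P+\frac{a}{1+r}z^{-1}Q,\qquad\tfrac12\mathcal H=\frac a{1-r}zP-\bar\mu Q .$$
These have no common zero in $\mathbb C^*$, because $|\mu|^2+a^2/(1-r^2)>0$. So the $\alpha_j$ span the $(1,0)$-forms at every $z\in\mathbb C^*$. Likewise the continuations of the $\bar\alpha_j$ span the $(0,1)$-forms. Thus $[x]$ is an immersion along $\{p\}\times\mathbb C^*$.

**The points $z=\infty$ and $z=0$.** By conjugation it suffices to treat $z=\infty$. From (1),
$$df_3=b\,c\,\beta-(\bar f_1+\mu\bar f_2)D+f_3\kappa_{33},\qquad\beta\wedge D\neq0 .\tag{12}$$
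So $[v]$ is an immersed surface in the null quadric, with nondegenerate conformal metric $\beta\cdot((1-r^2)\beta-D)$. Moreover $c$ lies in the span of $v$ and its derivatives.

We show that near $z=\infty$ the image of $[x]$ lies in a smooth 3-fold. The argument is the familiar evenness of minimal submanifolds at conformal infinity [GW].

Take null vectors $n_0=v(p)$ and $n_\infty$ with $\langle n_0,n_\infty\rangle=1$, and write
$$x=\rho^{-1}\bigl(n_0+y+\tfrac12(\rho^2-\langle y,y\rangle)n_\infty\bigr),\qquad y\in\{n_0,n_\infty\}^\perp\cong\mathbb C^5 .$$
The metric of the complexified sphere is $\rho^{-2}(dy^2-d\rho^2)$. At $z=\infty$ the functions $y,\rho$ are holomorphic, and $\rho$ has a simple zero.

By the consequences of (12) just noted, after a linear splitting of $y$ our submanifold is a holomorphic graph $y''=f(y',\rho)$, with $y'\in\mathbb C^2$ and $f_\rho(y',0)=0$. The metric $g_{ij}$ induced on it by $dy^2-d\rho^2$ is nondegenerate, with $g^{\rho\rho}=-1$ at $\rho=0$.

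By analytic continuation, $f$ satisfies the minimal submanifold equation
$$\rho\,g^{ij}f_{ij}+3f_\rho=0 .$$
So does $f(y',-\rho)$. Suppose their difference is nonzero, with leading term $\rho^kf_k(y')$. Then $k$ is odd. Subtracting the two equations gives $k(4-k)f_k=0$ at order $\rho^{k-1}$, a contradiction.

Hence $f$ is a holomorphic function of $(y',\rho^2)$. Since $(y,\rho^2)$ are local coordinates on $\mathbb{CP}^6$, the image of $[x]$ lies in a smooth 3-fold.

**Deforming the conic.** These smooth germs along $\Gamma$ glue to a complex 3-fold $U\supset\Gamma$ immersed in $\mathbb{CP}^6$, which agrees with $L_{\mathbb C}$ along the leaf.

A basis of $T_p\Sigma$ gives two sections of the normal bundle $N$ of $\Gamma$ in $U$. They are independent for $z\in\mathbb C^*$ and, by (12), dependent at $z=0$ and $z=\infty$. So $N=\mathcal O(n_1)\oplus\mathcal O(n_2)$ with $n_i\ge0$ and $n_1+n_2\ge2$.

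Since $H^1(N)=0$, Kodaira's theorem [K] says that the deformations of $\Gamma$ in $U$ form a manifold with tangent space $H^0(N)$. This space has dimension at least 4 and generates $N$. So the deformations through any given point of $\Gamma$ form a family of dimension at least 2. They are smooth conics, as required. ∎

**Proof of Theorem A.** After shrinking, either $b\equiv0$, or $b\ne0$ and $d$ is constant. In the first case apply Proposition 3. In the second, apply Proposition 6 if $d=0$ and Proposition 2 if $d=2$. If $d=1$, the leaves are exceptional.

Conversely, the circles in types I and II are associative. In type III the leaves are orbits of isometries, so the transverse metric is constant along them. ∎

## 7. Proof of Theorem C

**Reduction to an ODE.** Fix a $G_2$-frame and put $z_j=\langle x,R_j+iI_j\rangle$. The maximal torus $T^2\subset SU(3)$ multiplies the $z_j$ by phases with product 1.

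For $\gamma=y_0u+\sum y_jR_j\in S^3$, consider the equation
$$\dot\gamma=\gamma\times(y_2y_3I_1+y_3y_1I_2+y_1y_2I_3).$$
This is a real form of the system in [L2, Theorem 6.4]. With $s_j=y_j^2$ it reads
$$\dot y_0=3y_1y_2y_3,\qquad\dot y_1=-y_0y_2y_3+y_1(s_3-s_2)\quad\text{and cyclically in }1,2,3.\tag{13}$$

Put $E=s_1s_2+s_2s_3+s_3s_1=|\dot\gamma|^2$. Along a nonconstant solution $E>0$, so $T^2$ acts freely there. The tangent vectors to the $T^2$-orbit are $X=\sum k_jy_jI_j$ with $\sum k_j=0$. The form $\omega$ vanishes on pairs of these, and $\omega(\dot\gamma,X)=-y_1y_2y_3\sum k_j=0$. So $T^2\cdot\gamma$ is an immersed Lagrangian of type III.

**Shooting.** For $0<\epsilon<1$, start at $\gamma(0)=(-\epsilon,\eta,\eta,0)$ with $\eta=\sqrt{(1-\epsilon^2)/2}$. From (13),
$$\ddot y_0=-3Ey_0,\qquad\dot y_0(0)=0 .$$
So $y_0$ is strictly convex while negative. It has a first positive zero $\tau$, which is simple and continuous in $\epsilon$. On $(0,\tau]$ we have $\dot y_0>0$, and hence $y_1,y_2,y_3>0$.

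Put $p=s_2-s_1$ and $q=s_1-s_3$. Then
$$\dot p=2s_2q+2s_1(p+q),\qquad\dot q=-2s_3p-2s_1(p+q).$$
Initially $p=0<q$. So on $(0,\tau]$, as long as $q\ge0$, we have $p>0$ and $\dot q<0$.

Let $\mathcal S_+$ be the set of $\epsilon$ for which $q>0$ on $[0,\tau]$. Let $\mathcal S_-$ be the set for which $q<0$ somewhere on $[0,\tau]$. These sets are open and disjoint.

The set $\mathcal S_+$ contains all small $\epsilon$. Indeed, the solution with $\epsilon=0$ has $y_0=y_3=0$, with $q=s_1>0$ and $E>0$ for all time. The function $-y_0/\epsilon$ solves $\ddot\phi=-3E\phi$ with $\phi(0)=1$ and $\dot\phi(0)=0$. So $\tau$ has a finite limit as $\epsilon\to0$, and the claim follows by continuous dependence.

The set $\mathcal S_-$ contains all $\epsilon>\sin\frac32$. Indeed, if $q\ge0$ on $[0,\tau]$, then
$$\frac d{dt}\,\frac q{p+q}=-2s_1-\frac{2(s_3p^2+s_2q^2)}{(p+q)^2}\le-2s_1,$$
$$\frac d{dt}\arcsin y_0=\frac{3y_1y_2y_3}{\sqrt{s_1+s_2+s_3}}\le3y_1y_3\le3s_1 .$$
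Since $q/(p+q)$ starts at 1 and stays nonnegative, integration gives $\arcsin\epsilon\le\frac32$. As $\frac32<\frac\pi2$, the set $\mathcal S_-$ is nonempty.

By connectedness, some $\epsilon$ lies in neither set. For this $\epsilon$, the function $q$ is nonnegative on $[0,\tau]$ and has a zero there. Since $\dot q<0$ at that zero, it is at $\tau$. So $y_0=0$ and $y_1=y_3$ at time $\tau$.

**Closing up.** The maps
$$\rho_1(y)=(y_0,y_2,y_1,-y_3),\qquad\rho_2(y)=(-y_0,y_3,y_2,y_1)$$
reverse the flow (13). They fix $\gamma(0)$ and $\gamma(\tau)$ respectively. So $\gamma(t+2\tau)=\rho_2\rho_1\gamma(t)$. Since $\rho_2\rho_1$ has finite order, $\gamma$ is periodic.

Two points of $S^3$ lie on one $T^2$-orbit exactly when they differ by an even number of sign changes of $y_1,y_2,y_3$. These sign changes commute with the flow. Also $\dot\gamma$ is orthogonal to the orbits. So $\gamma$ projects onto an embedded circle in the free part of $S^6/T^2$. Its preimage $L=T^2\cdot\gamma$ is a principal $T^2$-bundle over a circle, hence an embedded 3-torus.

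**$L$ is nowhere of type I or II.** At $x=\gamma(0)$, an orthonormal tangent basis is
$$I_1,\qquad I_2,\qquad e=x\times I_3=\epsilon R_3+\eta(R_2-R_1).$$
For $K$ in the Lie algebra of $T^2$ we have $C_L(Kx,X,X)=\langle KX,x\times X\rangle$. Apply this with $k=(1,0,-1)/\eta$ and $k=(0,1,-1)/\eta$. Since $C_L$ is harmonic, for $X=\xi_1I_1+\xi_2I_2+\xi_3e$ we get
$$C_L(X,X,X)=-\frac\epsilon\eta\bigl(\xi_1^3+\xi_2^3-3(\xi_1+\xi_2)\xi_3^2\bigr).$$

By the Gauss equation, the Ricci eigenvalues at $x$ are $2-m\epsilon^2/\eta^2$ for $m=1,3,4$. By analyticity they are distinct on a dense set. So by (F2), no open subset of $L$ is of type II.

The cubic polynomial $\Pi=\operatorname{Im}(z_1z_2z_3)$ vanishes on $L$. So the tangent $X$ of a great-circle arc in $L$ satisfies $h(X,X)=0$ and $\Pi(X)=0$. By elimination, the points where these equations have a nonzero complex solution form a real analytic subset of $L$.

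At $x$, the solutions of $h(X,X)=0$ are the multiples of $I_1-I_2\pm e$, and
$$\Pi(I_1-I_2\pm e)=2\epsilon\eta\ne0.$$
So this subset is nowhere dense, and no open subset of $L$ is of type I.

**Deformations.** Let $K$ generate $\operatorname{diag}(1,e^{-it},e^{it})$. Any analytic arc $\tilde\gamma$ near $\gamma$ with $\omega(K\tilde\gamma,\dot{\tilde\gamma})=0$ sweeps out a surface on which $\omega$ vanishes. By (F1) this surface lies in a unique Lagrangian germ, which is of type III by uniqueness.

The constraint only says that $\tilde\gamma$ is tangent to a hyperplane field. Along $\gamma$, that field contains the normal vector $J\dot\gamma$. So for every $n\geq2$ we can change the $n$th derivative of $\gamma$ at a given point by a multiple of $J\dot\gamma$, keeping the lower derivatives fixed. Any finite number of these changes can be made simultaneously. The resulting normal variations vanish to different orders along $\gamma$, so they are linearly independent. ∎
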